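# Flow equivalence of beta-shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The beta-shifts $X_\beta$ are classified up to flow equivalence for all $\beta>1$. Two of them are flow equivalent precisely when their expansions of 1, written in a binary form, can be cut into matching blocks. In the strictly sofic case, this shows that the digit sum over a period is a complete invariant. For Lebesgue almost every $\beta$, a complete invariant is the tail of an explicit sequence of integers. The conjecture on fiber products on which the sofic classification previously rested is shown to be false.

## Introduction

Johansen [J1, Chapter 4] proved that the digit sum $S$ over a period of the expansion of 1 is a flow invariant of sofic beta-shifts. He showed that $S$ is complete in the strictly sofic case if a conjecture of Boyle holds. The question was left open in [J2], and these shifts lie outside the class classified by Boyle, Carlsen, and Eilers [BCE2]. The aim of this paper is to remove both the conjecture and the assumption of soficity.

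Section 1 introduces matchings of generating sequences, and Section 2 extracts a matching from a flow equivalence. Section 3 gives a relative version of the theorem of Franks [F], which is used in Section 4 to construct a flow equivalence from a matching. Section 5 contains the classification (Theorem 5.1), its explicit forms for sofic and for typical beta-shifts (Corollary 5.2 and Theorem 5.4), and the counterexample to the conjecture.

Several ingredients have precedents. The row operations of Section 3 come from Franks [F] and Boyle [B], and the strategy of extending a flow equivalence from a subshift is that of [BCE2]. The function $\kappa$ below is modelled on the $K_0$-group computed in [KMW]. Lemma 2.1 and the rigidity in Theorem 5.4 have analogues for cellular automata in work of Kopra [K].

## 1 Beta-shifts and matchings

### 1.1 Binary beta-shifts

Right-infinite sequences are called *rays* and are ordered lexicographically. A *tail* of $x$ is a ray $x_{\ge i}$, and $|w|_1$ is the number of ones in $w$.

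The generating sequence $g(\beta)$ is the quasi-greedy $\beta$-expansion of 1, and $X_\beta$ consists of the biinfinite sequences with all tails $\le g(\beta)$. It is of finite type when $g(\beta)$ is periodic, strictly sofic when $g(\beta)$ is eventually periodic but not periodic, and otherwise not sofic. In the sofic case, $S(\beta)$ is the digit sum over a least period. The following results from [J1, Section 4.3] and [J2] will be used.

- **(J1)** Replacing each digit $j$ of $g(\beta)$ by $1^j0$ gives the generating sequence $\hat g(\beta)$ of a flow equivalent beta-shift with base in $(1,2)$.
- **(J2)** $S$ is a flow invariant of sofic beta-shifts, and a beta-shift of finite type is flow equivalent to the full $(S+1)$-shift.

From now on, $g=\hat g(\beta)$ and $g'=\hat g(\beta')$. They generate binary shifts $X$ and $X'$, and primes indicate objects belonging to $X'$. Words and rays of $X$ are called *admissible*, and $X^+$ is the set of admissible rays.

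The *state* of an admissible word $w$ is its longest suffix which is a prefix of $g$. If the state has length $j$, then the rays that can follow $w$ form the set
$$F(w)=\{x\in X^+ : x\le\sigma^jg\}.$$
Appending $g_{j+1}$ lengthens the state, and appending a smaller digit makes it empty. Two admissible rays are *adjacent* if no admissible ray lies strictly between them, i.e. if they have the form $q0g$, $q10^\infty$.

A binary ray $x$ is *high* if it has a tail $\ge g$. If $w$ is the word before the first such tail, then $\lfloor x\rfloor=wg$ is the largest admissible ray $\le x$, and the *height* of $x$ is $h(x)=|w|_1+1$. If $x$ is not high, put $h(x)=|x|_1$.

For a cylinder $[w]\subseteq X^+$, let $\kappa([w])$ be 1 minus the number of ones in the state of $w$. By the rule for states, $\kappa$ extends to a finitely additive function on the clopen subsets of $X^+$. When $g$ is not periodic,
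$$\kappa\{y\in X^+:y<x\}=h(x)\ \text{ if $x$ ends with }0^\infty,\qquad \kappa\{y\in X^+:y\le x\}=h(x)\ \text{ if $x$ is high.}\tag{1}$$
Indeed, the rays below an admissible $w0^\infty$ form $|w|_1$ cylinders with empty state. The other cases follow by passing to the successor of $\lfloor x\rfloor$, or from $\kappa(X^+)=1$.

### 1.2 Matchings

Let $\ell$ map the letters of a shift space $Y$ to non-empty words, and let $\bar Y$ be the shift space generated by $\ell(Y)$. The borders between the blocks $\ell(y_i)$ are called *cuts*. The substitution $\ell$ is *recognisable* if each $x\in\bar Y$ equals $\sigma^j\ell(y)$ for exactly one pair with $y\in Y$ and $0\le j<|\ell(y_0)|$.

By compactness, there is then a *radius* $\rho$ such that $x_{[-\rho,\rho)}$ determines $y_0$ and $j$. Decoding window by window gives the following.

**(∗)** If $y,\eta\in Y$ agree on a sufficiently long block with an end at the origin, then $y_{<0}\eta_{\ge0}\in Y$ if and only if its image lies in $\bar Y$.

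Two shift spaces are flow equivalent if and only if they have discrete cross sections with conjugate return maps ([PS], [BCE1, Section 4]). Equivalently, both are generated from one shift space by recognisable substitutions.

**Definition 1.1.** Let $g=u_0u_1\cdots$ and $g'=u_0'u_1'\cdots$ be factorisations into non-empty words of bounded length, and put $z_n=(u_n,u_n')$. Let $Z$ be the shift space of sequences all of whose factors occur infinitely often in $z$. Let $\ell$ and $\ell'$ be the substitutions given by the two coordinates. The factorisations form a *matching* if:

- **(M1)** $|u_n|_1=|u'_n|_1$ for all $n\ge0$.
- **(M2)** $\ell$ and $\ell'$ are recognisable on $Z$.
- **(M3)** For distinct $\xi,\eta\in Z$ with $\xi_{<0}=\eta_{<0}$, one has $\ell(\xi_{\ge0})<\ell(\eta_{\ge0})$ if and only if $\ell'(\xi_{\ge0})<\ell'(\eta_{\ge0})$. The first pair is adjacent if and only if the second is.
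- **(M4)** For $\xi\in Z$, $\ell(\xi)$ ends with $g$ if and only if $\ell'(\xi)$ ends with $g'$.

## 2 From flow equivalences to matchings

In this section, $X$ and $X'$ are flow equivalent and not sofic. Fix a shift space $Y$ generating both through recognisable substitutions $\ell,\ell'$ of radius $\rho$.

Let $x$ and $\eta$ be right-asymptotic points of a shift space, say $x_{\ge k}=\eta_{\ge k}$. The point $x$ *dominates* $\eta$ if $x_{<k}\zeta_{\ge k}$ is in the space for all points $\zeta$ sufficiently close to $\eta$. This does not depend on $k$. By (∗), recognisable substitutions preserve domination in both directions.

**Lemma 2.1.** *For $y\in Y$, $\ell(y)$ ends with $g$ if and only if $\ell'(y)$ ends with $g'$.*

*Proof.* It suffices to show that $x\in X$ ends with $g$ exactly when it dominates itself but not every right-asymptotic point.

If $x_{\ge0}=g$, then every admissible ray can follow $x_{<0}$, so $x$ dominates itself. It does not dominate $0^\infty0g_2g_3\cdots$, since $F(0g_2\cdots g_m)\supsetneq F(g_1\cdots g_m)$ for all $m$.

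Suppose that $x$ dominates itself and does not end with $g$. For some $m$, every ray following $x_{[-m,m)}$ also follows $x_{<m}$. The rays $\sigma^jg$ are distinct, so all long suffixes of $x_{<m}$ have the same state. Since $x$ does not end with $g$, the state becomes empty infinitely often afterwards. At such times every admissible ray can follow, so $x$ dominates all right-asymptotic points. ∎

Fix $y\in Y$ such that $\ell(y)$ is a shift of $0^\infty g$. After shifting $y$, there are non-empty words $u_0,u_0'$ with
$$g=u_0\,\ell(y_{\ge1}),\qquad g'=u_0'\,\ell'(y_{\ge1}).$$
Let $Z\subseteq Y$ be the set of limit points of $\sigma^ny$ as $n\to\infty$.

**Lemma 2.2.** *$Z$ satisfies (M3).*

*Proof.* Let $\xi\in Z$ and $\eta\in Y$ be distinct with $\xi_{<0}=\eta_{<0}$. Suppose that $\ell(\eta_{\ge0})>\ell(\xi_{\ge0})$ and $\ell'(\eta_{\ge0})<\ell'(\xi_{\ge0})$. Take a large $n$ with $\sigma^ny$ close to $\xi$. The $\ell$-image of $y_{<n}\eta_{\ge0}$ has a tail greater than $g$, while its $\ell'$-image lies in $X'$. This contradicts (∗). By symmetry, the two substitutions order $\xi$ and $\eta$ alike.

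Now let $\eta\in Z$, and suppose that an admissible ray $x$ lies strictly between the two $\ell$-images. The point $\ell(\xi_{<0})x$ comes from some $\zeta\in Y$ which agrees with $\xi$ on a left half-line. By the first part, the $\ell'$-image of $\zeta$ lies strictly between those of $\xi$ and $\eta$. Hence non-adjacency is preserved, and the argument is symmetric. ∎

Let $s_n$ and $s'_n$ be the numbers of ones in $g$ and $g'$ before the image of $y_n$.

**Lemma 2.3.** *There is $L$ such that, for large $n$, $s_n-s_n'$ depends only on $y_{[n-L,n+L]}$. It vanishes if $\ell(y_{\ge n})$ and $\ell'(y_{\ge n})$ both begin with $0^L$.*

*Proof.* If $A$ is a set of rays and $qA$ is clopen in $X'^+$ for some word $q$, put $\kappa'(A)=\kappa'(qA)$. This is independent of $q$: for long prefixes $t$ of rays in $A$, one has $F'(qt)=\{x:tx\in A\}$, and follower sets determine states. In particular, the value is unchanged when a common prefix is deleted from $A$.

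For an admissible word $w$, decode the points $0^\infty wx$ with $x\in F(w)$. Choose a cut to the left of which all the decodings agree, and let $A$ be the set of $\ell'$-images of their right halves. For a cut far to the left, the common left half is periodic. Its $\ell'$-image contains only boundedly long prefixes of $g'$, so it has the same follower set as a long suffix $q$. By recognisability, $A$ is relatively clopen in $F'(q)$. Thus $\lambda(w)=\kappa'(A)$ is defined, and it does not depend on the cut.

The function $\lambda$ is additive over one-letter extensions. If $F(w)=F(v)$ and $t$ is long, then $\lambda(wt)$ and $\lambda(vt)$ are computed from the same set $A$ by using a cut in the middle of $t$. Hence $\lambda(w)=\lambda(v)$. With $c=\lambda(\epsilon)\in\mathbb Z$, this gives $\lambda(g_{[1,j]})=\lambda(g_{[1,j+1]})+c\,g_{j+1}$, so
$$\lambda(g_{[1,j]})=c\,(1-|g_{[1,j]}|_1).$$

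Apply this to the prefix of $g$ ending $\rho$ letters after the cut before $y_n$, and use that cut. The resulting set $A_n$ lies in $F'=\{x\in X'^+:x\le\ell'(y_{\ge n})\}$ and contains its maximum. For a constant $L\ge\rho$, membership of $x\in F'$ in $A_n$ is decided by $y_{[n-L,n+L]}$ and the first $L$ letters of $x$. So $D_n=F'\setminus A_n$ is a union of whole cylinders of length $L$ lying below the maximum, and it is determined by that window. With $t_n$ the first $\rho$ letters of $\ell(y_{\ge n})$,
$$c\,(1-s_n-|t_n|_1)=1-s_n'-\kappa'(D_n).\tag{2}$$

It follows that $s_n'/s_n$ tends to the integer $c$. Interchanging $X$ and $X'$ gives the same factorisations from some cut on, because $g$ and $g'$ are not eventually periodic. So $s_n/s'_n$ also tends to an integer, and $c=1$. The lemma follows from (2), since $D_n=\emptyset$ when $\ell'(y_{\ge n})$ begins with $0^L$. ∎

**Proposition 2.4.** *The sequences $g$ and $g'$ admit a matching.*

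*Proof.* Call $n$ *quiet* if both images of $y_{\ge n}$ begin with $0^L$. For a large $K$, cut both $g$ and $g'$ before the $k$th one for every $k\ge K$, and also at all later quiet cuts. Since $s_n=s_n'$ at quiet cuts, the new cuts come in the same order in both sequences, and (M1) holds.

The difference $s_n-s_n'$ is bounded. Therefore, along a stretch without quiet indices, the number of ones in each image grows at least linearly. It follows that the new blocks have bounded length.

Suppose that the $k$th ones of $g$ and $g'$ come from $y_n$ and $y_{n'}$. Between these letters there is no quiet cut, and the images contain boundedly many ones. So $|n-n'|$ is bounded. By Lemma 2.3, the new cuts and pairs of blocks are then determined by bounded windows of $y$, and hence by bounded windows of either image. This gives (M2).

The recutting is local, so it acts identically on common pasts and does not change which points of $X$ and $X'$ are paired. Lemmas 2.1 and 2.2 give (M4) and (M3). ∎

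## 3 Flow equivalence relative to a subgraph

For a finite graph $E$ with adjacency matrix $A_E$, let $R_u$ be the row of $A_E-\mathrm{Id}$ at the vertex $u$. Let $E-o$ be the graph obtained by deleting the vertex $o$.

**Proposition 3.1.** *Let $E,E'$ be finite graphs with $o\in V_0\subseteq V\subseteq E^0\cap E'^0$. Assume that the edges leaving $V_0$ are the same in both graphs and end in $V$. Let $\mathcal F$ be a set of finite paths which start at $o$ and use only these edges. Assume the following for $E$, and likewise for $E'$.*

*(a) $E$ and $E-o$ are irreducible, and $E-o$ has an edge.*

*(b) There is $\kappa:E^0\to\mathbb Z$, whose values have greatest common divisor 1, such that $R_u\cdot\kappa=0$ for $u\ne o$ and $\kappa(o)=\det(\mathrm{Id}-A_{E-o})\ne0$.*

*If $\kappa=\kappa'$ on $V$, then the subshifts of the two edge shifts obtained by forbidding $\mathcal F$ are flow equivalent.*

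*Proof.* Call vertices outside $V_0$ *free*. If one graph has no free vertex, then $E=E'$ by irreducibility. Otherwise, consider the following moves and their inverses.

- Subdivide an edge of $E-o$ which leaves a free vertex.
- Add a free vertex which receives no edges.
- *Expand* an edge $f$ from a free vertex $i$ to a vertex $u\notin\{i,o\}$, replacing it by one edge for each path $fe$. This adds $R_u$ to $R_i$.

Each move induces a flow equivalence of edge shifts which preserves the occurrences of paths in $\mathcal F$. For an expansion, note that such a path contains neither $f$ nor an edge directly after $f$, because $u\neq o$. The moves preserve (b), with $\kappa$ extended to new vertices.

*Step 1: All free rows can be made strictly positive.* Choose an edge $f$ of $E-o$ from a free vertex to some $t$, and subdivide it by a vertex $j$. The graph $E-o$ is not a cycle, since its determinant is non-zero. So there are two paths from $t$ which avoid $o$ and reach $j$ only at their ends. Expanding the edge $j\to t$ along these paths gives $j$ at least two loops.

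Subdivide one loop by a vertex $i$, and add $R_j$ twice to $R_i$. Both rows are now non-negative, and $i$ and $j$ have edges to each other. Adding the rows to each other repeatedly makes both arbitrarily large on the union $\Sigma$ of their supports.

When the rows are large, the expansions first made at $j$ can be undone once at $i$, which brings $t$ into $\Sigma$. If an original vertex $u\ne o$ is in $\Sigma$, then adding $R_u$ to $R_i$ brings in its successors. The two rows are enlarged again after each step. Every original vertex is reached from $t$ without using $f$ or passing through $o$, so $R_i$ and $R_j$ become strictly positive.

Treat the other free vertices in turn. Expand along a simple path avoiding $o$ until a free vertex with a positive row is reached, and add that row repeatedly. There are now at least three free vertices.

*Step 2: The vertex sets can be made equal, with $\kappa=\kappa'$.* It suffices to add a vertex $c$ with a prescribed value of $\kappa$ while keeping the free rows positive. By (b), an integer vector $y$ has $y\cdot\kappa$ equal to this value. Adding multiples of a free row makes $y$ positive. Add a source $c$ with edges given by $y$.

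Make a free row $R_i$ greater than $y$ by adding another free row to it, and then subtract $R_c$. The result is positive, also in the column of $c$. Add it twice to every other free row.

*Step 3: The rows can be made equal.* Let $\Lambda\subseteq\mathbb Z^{E^0}$ be the kernel of $\kappa$. Deleting the coordinate $o$ maps $\Lambda$ injectively onto a lattice of index $|\kappa(o)|$. By (b), the rows $R_u$ with $u\ne o$ form a basis of $\Lambda$. The rows of $E'$ form a basis with the same orientation and the same rows at $V_0\setminus\{o\}$. It remains to connect two such bases with positive free rows.

Suppose first that they share a row $h$ at the same free vertex. Modulo $h$, one is obtained from the other by elementary operations on the other free rows, since $\mathrm{SL}_n(\mathbb Z)$ is generated by elementary matrices. Before each operation, add enough copies of $h$ to the row concerned to keep it positive. Every step is then an expansion or its inverse. At the end, correct the multiples of $h$ one at a time, which preserves positivity.

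In general, let $h$ and $h'$ be the first free rows of the two bases. The quotient of $\Lambda$ by the fixed rows is free of rank at least 3, and $h,h'$ lie in a direct summand of rank at most 2. Lift a basis vector of a complement, and add multiples of $h$ to get a positive vector $h''$. Both $(h,h'')$ and $(h',h'')$ extend to systems of free rows of the required kind. Indeed, the sign of a third row fixes the orientation, and adding multiples of $h''$ gives positivity. Apply the previous paragraph three times. ∎

## 4 From matchings to flow equivalences

In this section, $g$ and $g'$ are not periodic and a matching is given. By (M1), the ones of $\ell(\xi)$ and $\ell'(\xi)$ correspond to each other, letter by letter. The goal is to present $X$ and $X'$ in the form required by Proposition 3.1.

### 4.1 A common graph

**Lemma 4.1.** *There is a finite graph $H$, with a linear order on the edges leaving each vertex and two labellings $\ell,\ell'$ by non-empty words, such that:*

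- **(H1)** *$g=u_0\ell(\gamma)$ and $g'=u_0'\ell'(\gamma)$ for a path $\gamma$ using every edge infinitely often. Here $|u_0|_1=|u'_0|_1\geq 1$, and $|\ell(e)|_1=|\ell'(e)|_1$ for all edges $e$. Both labellings are recognisable on the edge shift.*
- **(H2)** *Both labellings are strictly increasing on the infinite paths from each vertex.*
- **(H3)** *For an infinite path $\pi$, the tail of $\ell(\pi)$ at a one is less than, equal to, or greater than $g$ exactly when the corresponding tail of $\ell'(\pi)$ has that relation to $g'$.*
- **(H4)** *Call paths $\pi<\tau$ from one vertex tight for $\ell$ if $\ell(\pi)=q0x$ and $\ell(\tau)=q10^\infty$ for some word $q$ and some $x\ge g$. A pair is tight for $\ell$ if and only if it is tight for $\ell'$.*

*Proof.* First suppose that $\xi\in Z$ and that $\ell(\xi)$ has a tail $g$. By recognisability, $\xi_{\ge i}=z_{\ge k}$ for some $i,k$, with the cuts of $\xi$ lying at the cuts of this copy of $g$. By (M4), $\ell'(\xi)$ contains a copy of $g'$. This copy must be aligned in the same way. Otherwise $g'$ would be eventually periodic and a tail of one of its own limit points, and hence periodic. By (M1), the two copies begin at corresponding ones.

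For large $m$, let $H_m$ have a vertex $\ell(\xi)_{[-m,m)}$ and an edge $\ell(\xi)_{[-m,m+|\ell(\xi_0)|)}$ for each $\xi\in Z$. An edge goes from its prefix of length $2m$ to its suffix of length $2m$, and its labels are $\ell(\xi_0)$ and $\ell'(\xi_0)$. A vertex determines $\xi_0$, so the edges leaving it are words of equal length. Order them lexicographically.

Identify biinfinite paths with their sequences of letters. By recognisability, their factors of any fixed length are words of $Z$ once $m$ is large. Conversely, for fixed $m$, a sequence whose sufficiently long factors are words of $Z$ is a path. This gives (H1) for large $m$, after lengthening $u_0$ and $u'_0$. The labelling $\ell$ satisfies (H2) by construction. For each remaining claim, suppose that it fails for arbitrarily large $m$, and pass to limits, which lie in $Z$.

For (H2), extend two offending paths by the same past and put their first different letters at the origin. The limits have distinct images, so both comparisons are decided in a finite window. This contradicts (M3).

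For (H3), assume by symmetry that a one in $\ell(\xi^m_0)$ begins a tail $\ge g$. In the limit $\xi$, this tail equals $g$, so the corresponding tail equals $g'$. Fix $m_0$ for which (H2) holds. For large $m$, $\xi^m_{\ge0}$ and $\xi_{\ge0}$ give paths from the same vertex of $H_{m_0}$ with the same first letter. Both labellings order them alike, which gives (H3) for $\xi^m$.

For (H4), let $\xi^m,\eta^m$ be tight for $\ell$, with their first different letters at the origin. The limits have $\ell$-images $q0g$ and $q10^\infty$. By (M3), their $\ell'$-images are $q'0g'$ and $q'10^\infty$, and $|q|_1=|q'|_1$ by (M1). For large $m$, the $\ell'$-images of $\xi^m_{\ge0}$ and $\eta^m_{\ge0}$ begin with $q'01$ and $q'1$. The second has no further ones by (M1), and the first continues after $q'0$ with a ray $\ge g'$ by (H3). So the pair is tight for $\ell'$. The converse is symmetric. ∎

### 4.2 Intervals at the vertices

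Every construction below is carried out for both labellings. Let $r(e)$ be the range of an edge $e$. Let $\mu_v$ and $\nu_v$ be the least and greatest infinite paths from $v$, and let $L_v$ be the set of labels of infinite paths from $v$. Since each edge $e$ occurs in $\gamma$, (H2) shows that every tail of $\ell(e\mu_{r(e)})$ is at most a tail of $g$. So this ray is admissible.

Let $\rho$ be a radius of recognisability. A word is a *past* of $v$ if it is shorter than $\rho$ or its last $\rho$ letters end the label of a path into $v$. There is a neighbourhood $U_v$ of $L_v$ such that
$$g_{[1,j]}\text{ is a past of }v\text{ and }\sigma^jg\in U_v\quad\Longrightarrow\quad\sigma^jg\in L_v.$$
For large $j$, this holds because agreement on $\rho$ letters on both sides forces a cut of $\gamma$ at the vertex $v$. The finitely many other $j$ are handled by shrinking $U_v$.

Let $\theta\in(1,2)$ be the base of $X$, and put $\operatorname{val}(x)=\sum_{i\geq 1}x_i\theta^{-i}$. This is a continuous non-decreasing map of $X^+$ onto $[0,1]$ which identifies only adjacent rays. Choose a small $\varepsilon>0$ and then a large integer $J$, common to both labellings, and define:

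- $\alpha_v$ is $\ell(\mu_v)$ with all ones after the $J$th replaced by zeros.
- If $\ell(\nu_v)$ is high, then $\omega_v=\lfloor\ell(\nu_v)\rfloor$.
- Otherwise, $\omega_v$ is an admissible ray $wg$ with $|w|_1=J$ and $\varepsilon<\operatorname{val}(\omega_v)-\operatorname{val}(\ell(\nu_v))<\theta\varepsilon$.

The last choice is possible for all large $J$. Every non-empty open set contains a cylinder with empty state, and ones can be added to its word one at a time, each followed by enough zeros to empty the state.

In the first and third cases, the new rays are as close as desired to $\ell(\mu_v)$ and $\ell(\nu_v)$. Hence, for every non-empty past $w$ of $v$,
$$w\alpha_v\ge g\iff w\ell(\mu_v)>g,\qquad w\omega_v\ge g\iff w\ell(\nu_v)\ge g.\tag{3}$$
Only the case $w=g_{[1,j]}$ needs checking. It follows from the property of $U_v$, or from the admissibility of $\sigma^jg$ when $\omega_v=\lfloor\ell(\nu_v)\rfloor$.

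Let $I_v=[\alpha_v,\omega_v]\subseteq X^+$. This clopen interval contains $L_v\cap X^+$. The sets $P_e=\ell(e)I_{r(e)}\cap X^+$, for the edges $e$ leaving $v$, are disjoint subintervals of $I_v$ lying in the order of the edges. To see this, check the endpoints.

- For the least edge, $\alpha_v\le\ell(e)\alpha_{r(e)}$.
- For consecutive edges $e<f$, let $q$ be the longest common prefix of $\ell(e\nu_{r(e)})$ and $\ell(f\mu_{r(f)})$. Both $q0$ and $q1$ are admissible. For small $\varepsilon$ and $J>|q|+1$, the rays $\ell(e)\omega_{r(e)}$ and $\ell(f)\alpha_{r(f)}$ begin with $q0$ and $q1$.
- For the greatest edge, (3) gives $\lfloor\ell(e)\omega_{r(e)}\rfloor=\omega_v$ if $\ell(\nu_v)$ is high. Otherwise $\ell(e)\omega_{r(e)}$ is admissible, and it is strictly less than $\omega_v$ by the choice of values.

The parts of $I_v$ below, between, and above the sets $P_e$ are called *gaps*; they may be empty. The gaps and the sets $P_e$ are the *pieces* at $v$. The pieces of the two labellings correspond through their order.

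**Lemma 4.2.** *Let $n$ be sufficiently large, and put $v=r(\gamma_n)$. Let $W$ and $W'$ be suffixes of $u_0\ell(\gamma_{[1,n]})$ and $u_0'\ell'(\gamma_{[1,n]})$ with equally many ones.*

*(i) The conclusion of (H3) holds for $W\ell(\pi)$ and $W'\ell'(\pi)$ whenever $\pi$ starts at $v$.*

*(ii) For each piece $P$ at $v$, $\kappa(WP\cap X^+)=\kappa'(W'P'\cap X'^+)$, and one of these sets is empty if and only if the other is.*

*Proof.* For ones outside $u_0$, (i) is (H3). For the first one of $u_0$, it is (H2) applied to $\pi$ and $\gamma_{>n}$. The finitely many other ones of $u_0$ and $u_0'$ begin tails less than $g$ and $g'$ once $n$ is large.

For (ii), write $\tilde W$ for $W$ or $W\ell(e)$, and write $w$ for $v$ or $r(e)$ accordingly. By (1), each value of $\kappa$ in question is a difference of heights of endpoints $\tilde W\alpha_w$ and $\tilde W\omega_w$. By (3):

- $h(\tilde W\alpha_w)$ is the index of the first one of $\tilde W\ell(\mu_w)$ beginning a tail $>g$. If there is none, it is $|\tilde W|_1+\min(J,|\ell(\mu_w)|_1)$.
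- $h(\tilde W\omega_w)=h(\tilde W\ell(\nu_w))$ if the latter ray is high. Otherwise it is $|\tilde W|_1+J+1$.

By (i), these numbers are the same for both labellings. Emptiness is decided as follows.

- $WP_e\cap X^+$ is empty exactly when $W\ell(e\mu_{r(e)})$ has a tail $>g$.
- The endpoints for the lowest gap are truncations of the admissible ray $W\ell(\mu_v)$. The set is empty exactly when their heights agree.
- The set for the highest gap is empty exactly when $W\ell(\nu_v)$ is high.
- Consider the gap between $e<f$, with $q$ as above. If $W\ell(e\nu_{r(e)})$ has a tail $\ge g$ starting in $W$, the set is empty. Otherwise no such tail starts in $Wq0$, since $q1$ is admissible. Then $\lfloor W\ell(e)\omega_{r(e)}\rfloor=Wq0tg$ for some word $t$. Its successor lies in the set unless $t$ is empty and $\ell(f)\alpha_{r(f)}=q10^\infty$. This exception says precisely that $e\nu_{r(e)}$ and $f\mu_{r(f)}$ are tight.

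By (i) and (H4), each criterion is the same for both labellings. ∎

### 4.3 Recoding

Fix a large $D$. A position $i$ in $x\in X$ has *type* $v$ if $x_{[i-D,i)}$ ends the label of a path into $v$ and $x_{\ge i}\in I_v$.

Suppose that two positions at distance at most $\max_e|\ell(e)|$ have types. By recognisability, the two paths have an earlier common cut with the same vertex. From there on, one is a prefix of the other, because the sets $P_e$ are disjoint and nested. Hence types are unique. Moreover, if $i$ has type $v$ and $x_{\ge i}\in P_e$ for an edge $e$ leaving $v$, then $i+|\ell(e)|$ has type $r(e)$, and no position in between has a type.

Code $x$ as follows.

- In the situation just described, replace the block $\ell(e)$ by the symbol $e$.
- If a position has a type and its ray lies in a gap, insert a symbol naming the gap before its digit.
- Leave all other digits unchanged.

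This rule is local, with a radius $M$ which may be taken common to both labellings.

Take $n$ as in Lemma 4.2 and so large that $p=u_0\ell(\gamma_{[1,n]})$ is longer than $|u_0|+D+M$, and likewise for $p'$. Renumber $\gamma$ so that $g=p\ell(\gamma)$ and $g'=p'\ell'(\gamma)$. In the code, put a *flag* on the symbol $\gamma_1$ whenever the text before it ends with $p$. The codes form a shift space $\tilde X$. It is flow equivalent to $X$, since it arises by passing to a discrete cross section, recoding, and expanding symbols.

A tail $g$ is coded, from the end of $p$ on, by a fixed sequence $\tilde\gamma$. This is $\gamma$ with flags on its first symbol and possibly on others. Every occurrence of a prefix of $g$ longer than $|p|+M$ produces a flag $|p|$ letters after its beginning.

For $W$ and $W'$ as in Lemma 4.2 with $\gamma$ starting at $v$, part (i) with $\pi=\gamma$ shows that $W$ ends with $p$ if and only if $W'$ ends with $p'$. In particular, $\tilde\gamma$ is the same for both labellings.

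Call a word of $\tilde X$ *long* if it has at least $N-1$ symbols. Here $N$ is so large that the text coded by a long word has length greater than $3(|p|+M)$, and likewise for $\tilde X'$. Choose $N$ such that, in addition,
$$\tilde\gamma_{[1,N-1]}\,d\ \text{ is a word of }\tilde X\text{ for some piece }d\text{ below }\gamma_N.\tag{4}$$
The codes of the points $0^\infty g_{[1,k]}0^\infty$ provide arbitrarily large such $N$.

For a long word $u$, let $W(u)$ be its text, extended to the left just far enough to include the copy of $p$ before each flag of $u$. Let $C(u)$ be the set of rays starting at the beginning of $W(u)$ in points where $u$ occurs.

**Lemma 4.3.** *Let $u$ be a long word.*

*(i) $u$ occurs, with no flag before it, in the code of a point beginning with $0^\infty$.*

*(ii) $C(u)=W(u)A\cap X^+$ for a clopen set $A$ depending only on the last $N-1$ symbols of $u$. If these are edges, ending at $v$, then $A$ may be taken to be $I_v$.*

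*(iii) If $c$ is a symbol and $cu$ is a word of $\tilde X$ which is not a prefix of $\tilde\gamma$, then $cu$ and $u$ have the same followers, and $\kappa(C(cu))=\kappa(C(u))$.*

*Proof.* Put the text of $u$ at $[0,j)$. The occurrence of $u$ is decided by local conditions, and none of them looks beyond both ends of this interval. Those looking beyond the right end define $A$.

In a point where $u$ occurs, replace by zeros everything to the left of both $-M$ and $W(u)$. The word $u$ still occurs, and no flag precedes it. This proves (i). A prefix of $g$ which ends at $j$ and starts before $W(u)$ would now start in $[-M,0)$. It would produce a flag in $u$, contrary to the definition of $W(u)$. So every ray in $F(W(u))$ can follow this past, which proves the first part of (ii).

If the last symbols are edges, then the following ray must lie in $I_v$. Conversely, if it does, the nesting of the pieces forces these edges one after another.

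For (iii), write $W(cu)=wW(u)$. Suppose that $w'x\ge g$ for some $x\in C(u)$ and a non-empty suffix $w'$ of $w$. Then the admissible word $w'W(u)$ is a prefix of $g$. It produces a flag in $cu$ but not in $u$, so $c$ is this flag.

Let $d$ be the first symbol where $cu$ differs from $\tilde\gamma$. Flags are determined by the preceding text, so $d$ names a different piece at the same vertex. Since $cu$ occurs, this piece is lower than the one used by $\tilde\gamma$. But $d$ lies in $u$, so $w'x<g$, a contradiction.

Thus $C(cu)=wC(u)$. By compactness, $t$ and $wt$ have the same state for all sufficiently long words $t$ with $[t]\subseteq C(u)$. Both claims follow. ∎

**Proposition 4.4.** *$X$ and $X'$ are flow equivalent.*

*Proof.* Let $E$ be the graph whose vertices and edges are the words of $\tilde X$ of lengths $N$ and $N+1$. Let $V_0$ be the set of factors of $\tilde\gamma$ of length $N$, and let $V$ consist of these vertices and their successors. Put $o=\tilde\gamma_{[1,N]}$, and write $\kappa(u)=\kappa(C(u))$ for long words $u$.

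Let $\mathcal F$ consist of the paths $\tilde\gamma_{[1,k]}c$ in $E$ which are not words of $\tilde X$. By Lemma 4.3(iii), these include all minimal forbidden words of length at least $N+2$. So $\tilde X$ is conjugate to the subshift defined by $E$ and $\mathcal F$. The hypotheses of Proposition 3.1 will now be checked.

*The common part.* For a long factor $u$ of $\tilde\gamma$, the words $W(u)$ and $W'(u)$ have equally many ones. Also $C(uc)=W(u)P\cap X^+$, where $P$ is the piece named by $c$. By Lemma 4.2, the words $uc$, their flags, and the numbers $\kappa(uc)$ and $\kappa(u)$ are the same for both shifts. Hence the edges leaving $V_0$, the set $\mathcal F$, and property (4) are common. By Lemma 4.3(iii), $\kappa=\kappa'$ on $V$.

*Condition (a).* The code of $0^\infty$ is a cycle in $E-o$. By Lemma 4.3(i), every vertex is reached from this cycle without an earlier visit to $o$.

Conversely, continue a vertex $u$ by the least ray of $C(u)$. This ray ends with $0^\infty$, so the path reaches the cycle. Suppose that it enters $o$ on the way. By (4) and Lemma 4.3(ii), the piece $d$ could be used instead at that step. This would give a smaller ray in $C(u)$. So the path avoids $o$ after its first vertex, and (a) holds.

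*Condition (b).* For $u\ne o$, no edge $uc$ is a prefix of $\tilde\gamma$. Additivity and Lemma 4.3(iii) give $R_u\cdot\kappa=0$.

The group generated by the values at the vertices contains $\kappa(u)$ for every word $u$ of length at least $N$. This follows by induction on the length. Drop the first symbol if $u$ is not a prefix of $\tilde\gamma$, and use additivity for the one remaining word of each length. The set $C(o)$ contains a cylinder with empty state, and this cylinder is a finite disjoint union of sets $C(ot)$. So the group contains 1.

It remains to compute the determinant. Put $W=W(o)$ and $v=r(\gamma_N)$. Then $W$ is a prefix of $g$, and $|W|_1>J$ if $N$ is large. Write $x=W\alpha_v=t0^\infty$ with $t$ ending in 1. Then
$$C(o)=\{y\in X^+:y\ge x\},\qquad \kappa(o)=1-|t|_1\neq0.$$

Let $x$ agree with $g$ in exactly $k\ge|W|$ initial letters. The word $x_{[1,k+1]}$ has empty state, so $\sigma^ix<x$ for $1\le i\le k$. For $i>k$, the ray $\sigma^ix$ has at most $J$ ones and cannot begin with $W$, so again $\sigma^ix<x$.

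By Parry's theorem [P], $x$ is therefore a finite greedy expansion of 1. Its beta-shift consists of the sequences with all tails $<x$ and has $S=|t|_1-1$. These sequences are exactly the points whose codes avoid $o$. By (J2), the edge shift of $E-o$ is flow equivalent to the full $|t|_1$-shift. The determinant is a flow invariant [PS], so
$$\det(\mathrm{Id}-A_{E-o})=1-|t|_1=\kappa(o).$$

The same arguments apply to $E'$, and Proposition 3.1 finishes the proof. ∎

## 5 Flow classification of beta-shifts

**Theorem 5.1.** *For all $\beta,\beta'>1$, the shifts $X_\beta$ and $X_{\beta'}$ are flow equivalent if and only if $\hat g(\beta)$ and $\hat g(\beta')$ admit a matching.*

*Proof.* By (J1), it suffices to consider $X$ and $X'$. In the sofic case, a least period of $g$ contains $S(\beta)$ ones.

Suppose that the shifts are flow equivalent. If they are not sofic, apply Proposition 2.4. If they are sofic, then they have the same $S$ by (J2), and $g$ is periodic if and only if $g'$ is. Cut both sequences before the ones numbered $K,K+S,K+2S,\dots$ for a large $K$. Then $Z$ is a single point, and this is a matching.

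Suppose that a matching exists. If neither sequence is periodic, apply Proposition 4.4. If $g$ is periodic, then $Z$ is a periodic orbit by (M2), and $g'$ is periodic by (M4). By (M2), a least period of $Z$ is mapped to least periods of $g$ and $g'$. So the values of $S$ agree by (M1), and (J2) applies. ∎

### 5.1 Sofic beta-shifts

The matching constructed in the proof uses only the equality of $S$ and the agreement of periodicity. This gives the following.

**Corollary 5.2.** *Two strictly sofic beta-shifts are flow equivalent if and only if $S(\beta)=S(\beta')$.*

In particular, $1(110)^\infty$ and $11(110)^\infty$ generate flow equivalent shifts. This pair was left undecided in [J1, Section 4.4].

The conjecture of Boyle recorded in [J1, Section 4.2] concerns irreducible sofic shifts whose right Fischer covers have maximal fiber size 2. It asserts that two such shifts are flow equivalent exactly when their fiber product covers are flow equivalent by a map commuting with the $\mathbb Z/2\mathbb Z$ actions.

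**Example 5.3.** *The conjecture is false.* Let $G_1$ have vertices $v,w$, loops labelled $0,1$ at $v$, a loop labelled $1$ at $w$, an edge $v\to w$ labelled $2$, and an edge $w\to v$ labelled $0$. It presents the beta-shift generated by $21^\infty$. Obtain $G_2$ by adding an edge $w\to v$ labelled $3$ and a loop at $w$ labelled $4$.

Both graphs are irreducible, right-resolving, and follower-separated, so they are right Fischer covers. Both have maximal fiber size 2. Each fiber product consists of a diagonal copy of $G_i$ and the vertices $(v,w)$ and $(w,v)$, each with a loop and an edge to $(v,v)$. Expanding the edge $(w,w)\to(v,v)$ turns the first into the second, and this commutes with the involution.

In both shifts, the follower set of the left-infinite sequence $1^\infty$ is $F(v)\cup F(w)$, and every letter other than 1 is synchronizing. In $G_1$, one has $F(w)\subseteq F(v)$, so the right Krieger cover is irreducible. In $G_2$, the two sets are incomparable, so their union is a third vertex which carries a loop and cannot be reached from the others. The Krieger cover is flow invariant [BCE2], so the shifts are not flow equivalent.

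### 5.2 Typical beta-shifts

Write $\hat g(\beta)=10^{a_1}10^{a_2}\cdots$. For $k\ge2$, let $m_k$ be the least period of the word $a_1\cdots a_{k-1}$, and define
$$b_k(\beta)=a_k-a_{k-m_k}.$$
Call $\beta$ *typical* if every word of $X_\beta$ occurs in $g(\beta)$. Equivalently, the orbit of 1 under $t\mapsto\beta t\bmod 1$ is dense. The typical numbers form a residual set of full Lebesgue measure [S].

**Theorem 5.4.** *Let $\beta$ be typical and let $\beta'>1$. Then $X_\beta$ and $X_{\beta'}$ are flow equivalent if and only if $b_k(\beta)=b_k(\beta')$ for all large $k$. This condition is sufficient whenever $X_\beta$ is not of finite type.*

*Proof.* Let $T\subseteq X$ be the set of points beginning with $0^\infty$. A one in such a point has *index* $i$ if the state of the text ending with it contains $i$ ones. If another one follows, the run of zeros between them has length $a_i+e$. The *excess* $e\ge0$ can be chosen freely. The next one has index $i+1$ if $e=0$, and index 1 otherwise.

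Let $x_*$ be $0^\infty g$ with its first one replaced by zero. In $x_*$, the $k$th one of $g$ has index $f(k)=k-m_k$. So the excesses of $x_*$ are $b_2,b_3,\dots$. They are eventually zero only if $g$ is periodic.

Suppose that $b$ and $b'$ agree eventually and that $g$ is not periodic. Then there is $K\geq 2$ such that, for $k\ge K$,
$$f(k)=f'(k),\qquad a'_k-a_k=a'_{f(k)}-a_{f(k)}.$$
Pair points of $T$ and $T'$ which have the same excesses. The prefixes of $g$ ending at a one of index $k$ contain $k,f(k),f^2(k),\dots$ ones. The first of these numbers below $K$, say $i$, is determined by a bounded window in either point.

Replace the block $10^{a_i}$ starting at this one by a new letter $i$, and do the same with $10^{a'_i}$ in the paired point. This is possible because $a_k\ge a_i$ and $a'_k\ge a'_i$. The two results agree because $a_k-a_i=a'_k-a'_i$. Since $T$ and $T'$ are dense, the shift space generated by these results gives both $X$ and $X'$ through recognisable substitutions.

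Conversely, let $\beta$ be typical and the shifts flow equivalent. Then $Z=Y$ in Section 2, so the matching constructed there generates all of $X$ and $X'$. By (M1) and (M2), the two points $0^\infty$ come from the same constant sequence, with letter $(0,0)$. Aligning the cuts far to the left gives a bijection $\psi:T\to T'$. It is increasing by (M3) and preserves the number of ones.

The truncation of $x$ after its $k$th one is the largest point $\le x$ with at most $k$ ones. So $\psi$ commutes with truncation. The points obtained by adding a further one to the right of a given truncation form a decreasing sequence, indexed by the excess. Hence $\psi$ preserves excesses.

By recognisability and (M1), $\psi(x_*)$ and $x'_*$ agree from their $k$th ones on, for some $k$. From there, the follower set of one of them stays inside that of the other. Both have infinitely many positive excesses, so the one with the smaller follower set eventually reaches the empty state, and then so does the other. Their later excesses agree, which says that $b_k=b'_k$ for large $k$. ∎

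**Example 5.5.** Let $t$ be a binary ray with infinitely many ones. For $M\ge2$, define $\beta_M$ by $g(\beta_M)=Mt$. The run lengths $a_k$ for different values of $M$ are eventually shifts of each other.

If the runs of zeros in $t$ are bounded, as in the Thue–Morse sequence, then cutting before every one gives a matching. So all the shifts $X_{\beta_M}$ are flow equivalent.

If $t$ has its ones at the powers of 2, then no two of them are flow equivalent. Indeed, in a matching the interior of a long run of zeros is cut into letters $(0,0)$, so $a_k-a_k'$ must be bounded.

## 6 Perspectives

The integer $S$ has no analogue for general $\beta$, in the sense that no real-valued Borel function of $\beta$ is a complete flow invariant. To see this, take $a_1=0$ and choose $a_2,a_3,\dots\in\{1,2\}$ independently and uniformly. Then $b_k=a_k$. By Theorem 5.4 and the zero-one law, a Borel invariant is almost surely constant, whereas each flow class contains only countably many beta-shifts.

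For $\beta$ which is neither typical nor sofic, Theorem 5.1 gives a complete criterion, but it has not been reduced here to a normal form like the sequence $b$. It would also be natural to apply Proposition 3.1 to other shifts defined by lexicographic inequalities. Shifts with both an upper and a lower bound would seem to require a version with two distinguished vertices.

## References

[B] M. Boyle, *Flow equivalence of shifts of finite type via positive factorizations*, Pacific J. Math. 204 (2002), 273–317.

[BCE1] M. Boyle, T. M. Carlsen, S. Eilers, *Flow equivalence and isotopy for subshifts*, Dyn. Syst. 32 (2017), 305–325.

[BCE2] M. Boyle, T. M. Carlsen, S. Eilers, *Flow equivalence of sofic shifts*, Israel J. Math. 225 (2018), 111–146.

[F] J. Franks, *Flow equivalence of subshifts of finite type*, Ergodic Theory Dynam. Systems 4 (1984), 53–66.

[J1] R. Johansen, *On Flow Equivalence of Sofic Shifts*, PhD thesis, University of Copenhagen, 2011, arXiv:1210.3048.

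[J2] R. Johansen, *Flow equivalence of sofic beta-shifts*, Ergodic Theory Dynam. Systems 37 (2017), 786–801.

[K] J. Kopra, *Dynamics of cellular automata on beta-shifts and direct topological factorizations*, arXiv:2001.09699.

[KMW] Y. Katayama, K. Matsumoto, Y. Watatani, *Simple C\*-algebras arising from β-expansion of real numbers*, Ergodic Theory Dynam. Systems 18 (1998), 937–962.

[P] W. Parry, *On the β-expansions of real numbers*, Acta Math. Acad. Sci. Hungar. 11 (1960), 401–416.

[PS] W. Parry, D. Sullivan, *A topological invariant of flows on 1-dimensional spaces*, Topology 14 (1975), 297–299.

[S] J. Schmeling, *Symbolic dynamics for β-shifts and self-normal numbers*, Ergodic Theory Dynam. Systems 17 (1997), 675–694.
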